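\documentclass[12pt]{amsart}

\usepackage[margin=1in]{geometry}
\usepackage{amssymb}
\newcommand\RR{{\mathbb R}}
\newcommand\CC{{\mathbb C}}
\newcommand\DD{{\mathbb D}}
\newcommand\NN{{\mathbb N}}
\newcommand\ZZ{{\mathbb Z}}
\newcommand\dbar{\bar\partial}
\DeclareMathOperator*{\Res}{Res}
\DeclareMathOperator{\tr}{trace}
\DeclareMathOperator{\artanh}{artanh}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lemma}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[thm]{Remark}

\begin{document}

\title[Frame bounds for Hermite windows]{Frame bounds for vector-valued Gabor systems of Hermite functions, up to the critical density}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
We study the optimal frame bounds of lattice Gabor systems whose window is the vector of the first $d+1$ Hermite functions. We show that the best constant in F\"uhr's simultaneous frame estimates is $1/4$. The main result continues these estimates up to the critical density: it determines the lower frame bound up to powers of $d+1$, uniformly in the density. The exponential rate is the height of a mountain pass for the solution of a periodic obstacle problem. The proof uses multiple interpolation in Fock space.
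\end{abstract}

\maketitle

\section{Introduction and main results}

This paper is concerned with the size of the frame bounds of Gabor systems generated by a vector of Hermite functions. Let
\[
 h_n(x)=\frac{(-1)^n}{\sqrt{2^n n!\sqrt\pi}}\,e^{x^2/2}\frac{d^n}{dx^n}e^{-x^2},
 \qquad \mathbf h^d=(h_0,\ldots,h_d)\in{\rm L}^2(\RR;\CC^{N}),
\]
where throughout $N=d+1$. We write $T_x\mathbf f=\mathbf f(\cdot-x)$ and $M_\xi\mathbf f=e^{2\pi i\xi\cdot}\mathbf f$. Given a lattice $\Gamma=\mathcal M(\ZZ^2)$ of covolume $|\Gamma|=|\det\mathcal M|$, let $A\ge0$ and $B$ be the optimal constants in
\[
 A\|\mathbf f\|^2\le\sum_{(x,\xi)\in\Gamma}|\langle\mathbf f,T_xM_\xi\mathbf h^d\rangle|^2\le B\|\mathbf f\|^2,
 \qquad \mathbf f\in{\rm L}^2(\RR;\CC^N).
\]
The Gabor system $\mathcal G(\mathbf h^d,\Gamma)=(T_xM_\xi\mathbf h^d)_{(x,\xi)\in\Gamma}$ is a {\em frame} if $A>0$, and then $B/A$ is its {\em condition number}. We work with the normalized bounds
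\[ a=|\Gamma|A,\qquad b=|\Gamma|B .\]

Estimates valid for all $d$ at once were obtained by F\"uhr \cite{Fu}. Put $\|\mathcal M\|=\sup\{\|\mathcal Mz\|_2:\|z\|_\infty\le1/2\}$, and let $C^*_{\mathbf h^d}$ be the supremum of all $C\in(0,1]$ such that
\begin{equation}\label{eqn:fuehr}
 \Big(1-\frac{\|\mathcal M\|}{C}\Big)^2\le a\le b\le\Big(1+\frac{\|\mathcal M\|}{C}\Big)^2
 \qquad\mbox{whenever }\|\mathcal M\|<C .
\end{equation}
The main theorem of \cite{Fu} says that $C^*_{\mathbf h^d}\ge C_{\mathbb H}/\sqrt{2d+1}$, with an unspecified constant $C_{\mathbb H}>0$. Gr\"ochenig and Lyubarskii \cite{GrLy} then proved that $\mathcal G(\mathbf h^d,\Gamma)$ is a frame if and only if
\[ \varrho:=N|\Gamma|<1 ;\]
see also \cite{BrSe,Ab}. Their theorem does not give the size of $A$. For $d=0$ and square lattices, Borichev, Gr\"ochenig and Lyubarskii \cite{BGL} showed that $A$ is comparable to $1-\varrho$ near the critical density. For large $d$, work of Borichev, Hartmann, Kellay and Massaneda \cite{BHKM} locates the lattices for which $a$ stays away from zero. To our knowledge, the size of $a$ for the remaining lattices has not been determined.

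Our first result gives the best constant in F\"uhr's theorem.

\begin{thm}\label{thm:main1}
For all $d\in\NN_0$,
\[ C^*_{\mathbf h^d}\ge\frac{1}{4\sqrt{2d+1}},\qquad\mbox{and}\qquad \lim_{d\to\infty}\sqrt{2d+1}\;C^*_{\mathbf h^d}=\frac14 .\]
\end{thm}

The main result describes what happens beyond this threshold. It is expressed through the rescaled adjoint lattice
\[
 \Lambda=\Big\{\frac{x-2\pi i\xi}{\sqrt{2N}\,|\Gamma|}:(x,\xi)\in\Gamma\Big\}\subset\CC ,
\]
which has covolume $|\Lambda|=\pi/\varrho$. Let $\ell$ be the length of a shortest nonzero vector of $\Lambda$, and let $m_\Lambda$ be the counting measure of $\Lambda$. For $\varrho<1$ there is a smallest $\Lambda$-periodic function $w$ satisfying
\begin{equation}\label{eqn:obstacle}
 w\ge0,\qquad \Delta w\le4-4\pi m_\Lambda ;
\end{equation}
see Section \ref{sect:obst}. It has a logarithmic peak at every lattice point. We denote by $\kappa(\Lambda)$ the height of the highest pass between two peaks:
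\begin{equation}\label{eqn:kappa}
 \kappa(\Lambda)=\sup\Big\{\min_{z\in\gamma}w(z):\gamma\mbox{ a path from $0$ to a point of }\Lambda\setminus\{0\}\Big\}.
\end{equation}

\begin{thm}\label{thm:main2}
For every $\ell_0>0$ there is a constant $C$ such that, for all $d\in\NN_0$ and all lattices $\Gamma$ with $\varrho<1$ and $\ell\ge\ell_0$,
\begin{equation}\label{eqn:main}
 C^{-1}N^{-2}\,(1-\varrho)\,e^{-N\kappa(\Lambda)}\le a\le CN^{15}\,(1-\varrho)\,e^{-N\kappa(\Lambda)},
 \qquad 1\le b\le C .
\end{equation}
Moreover, $\kappa(\Lambda)>0$ if and only if $\ell<2$.
\end{thm}

The hypothesis $\ell\ge\ell_0$ only excludes very elongated lattices. By (\ref{eqn:short}) below, it holds with $\ell_0=1/(\sqrt8K)$ whenever $\|\mathcal M\|\le K/\sqrt{2d+1}$. Thus the small constant $C_{\mathbb H}$ is replaced by an arbitrary $K$, and every frame in this range is covered.

If $\Lambda$ is fixed and $d\to\infty$, so that $\Gamma$ shrinks like $N^{-1/2}$, we obtain
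\[ \lim_{d\to\infty}\frac1N\log\frac BA=\kappa(\Lambda). \]
For $\ell>2$ the frames even become tight exponentially fast (Remark \ref{rem:tight}). However, $\ell\ge2$ means that the unit discs around $\Lambda$ form a packing of density $\varrho$, which forces $\varrho\le\pi/\sqrt{12}=0.9068\ldots$. Hence for $\pi/\sqrt{12}<\varrho<1$ the condition numbers of the Gr\"ochenig--Lyubarskii frames grow exponentially, whatever the shape of $\Lambda$. For square $\Lambda$, the rate tends to $\frac12\log2$ as $\varrho\to1$ (Remark \ref{rem:square}).

\section{Method of proof: Interpolation vs. frame estimates}

As in \cite{GrLy}, we pass to an interpolation problem for entire functions. Let $\mathcal F$ be the Fock space with norm
\[ \|F\|^2=\frac N\pi\int_\CC|F(z)|^2e^{-N|z|^2}\,dA(z), \]
where $dA$ is area measure. It has the orthonormal basis $e_n(z)=\sqrt{N^n/n!}\,z^n$ and carries the unitary operators
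\[ W_\lambda F(z)=e^{N\bar\lambda z-N|\lambda|^2/2}F(z-\lambda),\qquad W_\lambda^*=W_{-\lambda}. \]
Testing against $W_ze_0$ and $W_ze_1$ gives
\begin{equation}\label{eqn:point}
 |F(z)|\le\|F\|e^{N|z|^2/2},\qquad |F'(z)-N\bar zF(z)|\le\sqrt N\,\|F\|e^{N|z|^2/2}.
\end{equation}
The rescaled Bargmann transform \cite{Fo} is the unitary map $h_n\mapsto e_n$. It carries $T_xM_\xi$ to a unimodular multiple of $W_\lambda$, with $\lambda=(x-2\pi i\xi)/\sqrt{2N}$. In this way $\Lambda$ corresponds to the adjoint lattice $\Gamma^\circ=|\Gamma|^{-1}\Gamma$.

The lattice $\Gamma^\circ$ is a rotation of $\mathcal M^{-T}(\ZZ^2)$. If $y=\mathcal M^{-T}n$ with $0\ne n\in\ZZ^2$, then $|y\cdot\mathcal Mz|=|n\cdot z|\ge1/2$ for $z=(1/2,0)$ or $z=(0,1/2)$. Therefore
\begin{equation}\label{eqn:short}
 \min_{0\ne\mu\in\Gamma^\circ}\|\mu\|_2\ge\frac1{2\|\mathcal M\|},\qquad \ell\ge\frac{1}{\sqrt{8N}\,\|\mathcal M\|}.
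\end{equation}

Let $P$ be the orthogonal projection of $\mathcal F$ onto $\mathcal P={\rm span}(e_0,\ldots,e_d)$, and define
\[ J:\mathcal F\to\ell^2(\Lambda;\mathcal P),\quad JF=(PW_\lambda^*F)_{\lambda\in\Lambda},\qquad\mbox{so that}\quad J^*p=\sum_{\lambda\in\Lambda}W_\lambda p_\lambda .\]
The equation $JF=p$ says that $F-W_\lambda p_\lambda$ vanishes to order $N$ at each $\lambda\in\Lambda$. Orders of vanishing are always meant as lower bounds.

\begin{lemma}\label{lem:dual}
The numbers $a$ and $b$ are the minimum and the maximum of the spectrum of $JJ^*$. Moreover,
\[ a\le1\le b\le2\max_{z\in\CC}\#\{\lambda\in\Lambda:|z-\lambda|<1\}. \]
\end{lemma}

\begin{proof}
The first statement is the duality principle for vector-valued Gabor systems \cite{GrLy,JaLu}; we recall why the constants match. Write $\pi(x,\xi)=T_xM_\xi$. By Janssen's representation \cite[Section 2]{GrLy}, $|\Gamma|$ times the frame operator is the absolutely convergent series
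\[ \sum_{\mu\in\Gamma^\circ}\big(\langle h_j,\pi(\mu)h_k\rangle\big)_{j,k=0}^d\otimes\pi(\mu). \]
If $\pi$ is replaced by the regular representation of $\Gamma^\circ$ with the same cocycle, this series becomes the Gram matrix of $(\pi(\mu)h_k)_{\mu\in\Gamma^\circ,k\le d}$, which has the same spectrum as $JJ^*$. Both representations of the twisted group $C^*$-algebra are faithful \cite{Ri}, so the spectra agree.

The diagonal entries of the Gram matrix equal $1$, whence $a\le1\le b$. For the last bound we follow \cite[Section 4]{BHKM}. For $n\le d$ we have $\frac1{n!}\int_0^Nt^ne^{-t}dt\ge\frac12$, since the median of a gamma distribution lies below its mean. Hence $\|PF\|^2\le\frac{2N}\pi\int_{|z|<1}|F|^2e^{-N|z|^2}dA$. Apply this to $W_\lambda^*F$ and sum over $\lambda$.
\end{proof}

In the range of Theorem \ref{thm:main1} the subspaces $W_\lambda\mathcal P$ are nearly orthogonal, and it suffices to estimate the off-diagonal blocks of $JJ^*$. This fails for $\ell<2$. There we view $a^{-1/2}$ as the norm of the best right inverse of $J$, and use the two sides of the minimax (\ref{eqn:kappa}). Above the level $\kappa(\Lambda)$ the peaks of $w$ are separated, so we can glue local data and correct the result by a $\dbar$-equation. Below this level two peaks are joined by a path. We will see that the Berezin symbol of an interpolation operator drops from $1$ to $0$ along that path, while its gradient is bounded by roughly $a^{-1/2}e^{-Nw/2}$. These arguments occupy Sections 4 and 5. The factor $1-\varrho$ in the upper estimate needs a further idea and is obtained in Section 6.

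\section{Proof of Theorem \ref{thm:main1}}

By Lemma \ref{lem:dual} and Schur's test,
\begin{equation}\label{eqn:schur}
 1-\Sigma\le a\le b\le1+\Sigma,\qquad \Sigma=\sum_{0\ne\lambda\in\Lambda}\|PW_\lambda P\| .
\end{equation}
We need two estimates for the summands. Put $y=N|\lambda|^2/(4d+2)$.

\begin{lemma}\label{lem:far}
For all $s>0$,
\begin{equation}\label{eqn:chernoff}
 \|PW_\lambda P\|\le\exp\Big(2ds-\frac N2|\lambda|^2\tanh s\Big).
\end{equation}
If $y\ge8/5$, then $\|PW_\lambda P\|\le e^{-y}$.
\end{lemma}

\begin{proof}
Let $D_tF(z)=F(tz)$, $t=e^{-s}$ and $\mu=t\lambda/(1+t^2)$. Then
\[ D_tW_\lambda D_{-t}=e^{-\frac N2|\lambda|^2\tanh s}\;W_\mu D_{-t^2}W_{-\mu}, \]
because both sides map $F$ to $e^{Nt\bar\lambda z-N|\lambda|^2/2}F(t\lambda-t^2z)$. The operator $D_{-t^2}$ is a contraction. The operators $D_{\pm t}$ commute with $P$, and their inverses on $\mathcal P$ have norm $e^{ds}$. This gives (\ref{eqn:chernoff}).

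For $d=0$ we have $\|PW_\lambda P\|=e^{-y}$. For $d\ge1$ take $s=1$. Since $\tanh1>3/4$, the exponent in (\ref{eqn:chernoff}) is at most $2d-\frac54dy-y$, which is at most $-y$ if $y\ge8/5$.
\end{proof}

\begin{lemma}\label{lem:near}
If $y\ge1$, then $\|PW_\lambda P\|\le0.44$.
\end{lemma}

\begin{proof}
By rotation invariance, $\|PW_\lambda P\|_{HS}^2=\tr(PW_\lambda PW_\lambda^*)$ is a function $\Phi$ of $x=N|\lambda|^2$. It is a polynomial times $e^{-x}$. We first verify
\begin{equation}\label{eqn:BH}
 \Phi''(x)=e^{-x}L_d^{(1)}(x)^2,\qquad L_d^{(1)}(x)=\sum_{j=0}^d\binom{N}{j+1}\frac{(-x)^j}{j!},
\end{equation}
which is a form of an identity of Br\'ezin and Hikami \cite{BrHi}. Let $D=d/dz$. If $X$ has a finite matrix in the basis $(e_n)$, then
\[ \partial_\lambda(W_\lambda XW_\lambda^*)=-W_\lambda[D,X]W_\lambda^*=-[D,W_\lambda XW_\lambda^*]. \]
The commutator $Y=[D,P]$ is the map $F\mapsto-N\langle F,e_N\rangle e_d$. Hence
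\[ N^2\bar\lambda^2\Phi''=\partial_\lambda^2\Phi=-\tr(YW_\lambda YW_\lambda^*)=-N^2\langle W_\lambda e_d,e_N\rangle\langle W_{-\lambda}e_d,e_N\rangle. \]
Taylor expansion gives $\langle W_\lambda e_d,e_N\rangle=\bar\lambda e^{-x/2}L_d^{(1)}(x)$, and (\ref{eqn:BH}) follows.

Thus $\Phi(x)=\int_x^\infty(t-x)\Phi''(t)\,dt$ is decreasing, and it suffices to prove $\Phi(x_0)\le0.19$ for $x_0=4d+2$. For $d=0$ and $d=1$, the values of $\Phi(x_0)$ are $e^{-2}$ and $38e^{-6}$, both below $0.14$.

Let $d\ge2$ and $\tau=(2/x_0)^{1/3}<0.585$. We integrate
\[ e^{-x/2}L_d^{(1)}(x)=\frac1{4\pi i}\oint e^{-xv/2}\Big(\frac{v+1}{v-1}\Big)^Ndv \]
over the circle with diameter $[\tau,1/\tau]$. Its radius is $r=(1-\tau^2)/(2\tau)>1/2$, and on it $|v+1|/|v-1|=(1+\tau)/(1-\tau)$. We obtain
\[ e^{-x/2}|L_d^{(1)}(x)|\le\frac r2\Big(\frac{1+\tau}{1-\tau}\Big)^Ne^{-x\tau/2}I(xr/2),\qquad I(s)=\frac2\pi\int_0^1\frac{e^{-2su^2}}{\sqrt{1-u^2}}\,du .\]
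From $e^{-2su^2}\le(2esu^2)^{-1}$ and $\int_0^1u^{-2}\big((1-u^2)^{-1/2}-1\big)du=1$ we get
\[ I(s)\le\frac1{\sqrt{2\pi s}}+\frac1{\pi es}\le\frac1{2\sqrt s}\qquad(s\ge2). \]
So $\Phi''(x)\le\frac{r}{8x_0}\big(\frac{1+\tau}{1-\tau}\big)^{2N}e^{-x\tau}$ for $x\ge x_0$. Integrating twice, and using $2N=1+x_0/2$ and $x_0\tau^3=2$, we find
\[ \Phi(x_0)\le\frac{(1+\tau)^2}{32}\exp\Big(2\,\frac{\artanh\tau-\tau}{\tau^3}\Big). \]
The right-hand side increases with $\tau$. At $\tau=0.585$ it is less than $2.52\,e^{0.86}/32<0.19$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main1}]
Suppose that $\theta=4\sqrt{2d+1}\,\|\mathcal M\|<1$. By (\ref{eqn:schur}), the first assertion follows once we show $\Sigma\le2\theta-\theta^2$.

Put $\lambda'=\theta\sqrt{N/(4d+2)}\,\lambda$, so that $y=|\lambda'|^2/\theta^2$. The points $\lambda'$ form the lattice
\[ \Lambda'=\{2\|\mathcal M\|(x-2\pi i\xi):(x,\xi)\in\Gamma^\circ\}. \]
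A planar lattice of minimal length $l$ has covolume at least $\sqrt3\,l^2/2$. Hence (\ref{eqn:short}) shows that $\Lambda'$ has minimal length $\ell'\ge1$ and covolume $|\Lambda'|\ge\sqrt3\pi$. Split $\Lambda'$ into rows parallel to a shortest vector $\lambda_1'$. The squared distance of adjacent rows is $|\Lambda'|^2/\ell'^2\ge\sqrt3|\Lambda'|/2\ge3\pi/2$. By Poisson summation, $\sum_ne^{-(n\ell'+t)^2}$ is largest at $t=0$, so it is less than $1.78$. Consequently, all $\lambda'\notin\{0,\pm\lambda_1'\}$ satisfy $|\lambda'|\ge2$, and
\[ \sum_{\lambda'\ne0,\pm\lambda_1'}e^{-|\lambda'|^2}\le2\sum_{n\ge2}e^{-n^2}+3.56\sum_{m\ge1}e^{-3\pi m^2/2}<0.07 .\]
Note also that $e^{-t/\theta^2}\le\theta^2e^{-t}$ for $t\ge1$. If $\theta^2\le5/8$, Lemma \ref{lem:far} applies to all terms, and $\Sigma\le\theta^2(2/e+0.07)\le2\theta-\theta^2$. If $\theta^2>5/8$, we use Lemma \ref{lem:near} for $\pm\lambda_1'$ and get $\Sigma\le0.88+0.07<2\theta-\theta^2$.

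For the second assertion take $\mathcal M=N^{-1/2}{\rm diag}(\alpha,\beta)$, with fixed $\alpha>0$ and $\beta>1/\sqrt8$. Then $\Lambda$ contains $\lambda=1/(\sqrt2\beta)<2$. Let $k=W_{\lambda/2}e_0$. Both $\|(1-P)k\|^2$ and $\|(1-P)W_\lambda^*k\|^2$ equal the probability that a Poisson variable of mean $N\lambda^2/4$ is at least $N$, which tends to $0$. Let $p_0=Pk$, $p_\lambda=-PW_\lambda^*k$, and let all other entries of $p$ be zero. Then $\|p\|^2\to2$ and $\|J^*p\|\to0$, so $a\to0$. In view of (\ref{eqn:fuehr}), this forces
\[ \limsup_{d\to\infty}\sqrt{2d+1}\;C^*_{\mathbf h^d}\le\lim_{d\to\infty}\sqrt{2d+1}\,\|\mathcal M\|=\sqrt{(\alpha^2+\beta^2)/2}. \]
Now let $\alpha\to0$ and $\beta\to1/\sqrt8$.
\end{proof}

\begin{rem}\label{rem:tight}
Fix $\Lambda$ with $\ell=2\cosh s$, $s>0$. Then (\ref{eqn:chernoff}) gives $\Sigma=O(e^{-N(\sinh2s-2s)})$. On the other hand, a $2\times2$ submatrix of the Gram matrix shows that $b-a\ge2|\langle W_\ell e_d,e_d\rangle|=2e^{-N\ell^2/2}|L_d(N\ell^2)|$, with $L_d$ the Laguerre polynomial. By the Plancherel--Rotach formula \cite[Theorem 8.22.8]{Sz}, this equals $e^{-N(\sinh2s-2s)+o(N)}$. Therefore
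\[ \lim_{d\to\infty}\frac1N\log\Big(\frac BA-1\Big)=2s-\sinh2s .\]
\end{rem}

\section{The obstacle problem on the torus}\label{sect:obst}

From now on we assume $\varrho<1$ and $\ell\ge\ell_0$, where without loss of generality $\ell_0\le1$. The letters $c,C$ denote positive constants that depend only on $\ell_0$ and may change from line to line. We put
\[ \delta(z)={\rm dist}(z,\Lambda),\qquad \psi=\log^+(\delta^{-2}),\qquad R_0=7/\ell_0, \]
and write $\DD(z,r)$ for the open disc with center $z$ and radius $r$.

Let $g$ be the Green function of $\CC/\Lambda$, normalized by $\Delta g=4\varrho-4\pi m_\Lambda$ and $\min g=0$. If we rotate so that $\Lambda=\ell(\ZZ+\tau\ZZ)$ with ${\rm Im}\,\tau\ge\sqrt3/2$, it is given by the classical formula
\begin{equation}\label{eqn:green}
 g(\ell z)=\frac{2\pi({\rm Im}\,z)^2}{{\rm Im}\,\tau}-\log\Big|\sin(\pi z)\prod_{n\ge1}(1-e^{2\pi i(n\tau+z)})(1-e^{2\pi i(n\tau-z)})\Big|^2+{\rm const}.
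\end{equation}

For $\varrho\le t\le1$, let $\varphi_t$ be the largest periodic upper semicontinuous function with $\varphi_t\le g$ and $\varphi_t+(t-\varrho)|z|^2$ subharmonic. The competitors are uniformly bounded above by the sub-mean value inequality, so the poles of $g$ can be smoothed out without changing the problem. This is the classical obstacle problem with a smooth obstacle. Its solution is of class $C^{1,1}$, its Laplacian is $-4(t-\varrho)$ off the contact set, and it equals that of the obstacle almost everywhere on the contact set \cite[Chapter IV]{KiSt}.

Thus $w_t=g-\varphi_t$ is the smallest periodic function with $w_t\ge0$ and $\Delta w_t\le4t-4\pi m_\Lambda$, and
\begin{equation}\label{eqn:lap}
 \Delta w_t=4t\,\mathbf 1_{\{w_t>0\}}-4\pi m_\Lambda .
\end{equation}
We have $w=w_1\le w_t\le w_\varrho=g$. In particular, $w_t$ has zeros. Integrating (\ref{eqn:lap}) shows that $\{w_t>0\}$ has area $\pi/t$ in $\CC/\Lambda$. Such functions are familiar from Hele-Shaw flow \cite{RoWN} and from the divisible sandpile \cite{LePe}.

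Define $\kappa_t$ by (\ref{eqn:kappa}) with $w_t$ in place of $w$. Then $\kappa_t\ge\kappa_1=\kappa(\Lambda)=:\kappa$. In the following three lemmas, $\max(\varrho,1/2)\le t\le1$.

\begin{lemma}\label{lem:w}
\begin{enumerate}
\item[(a)] Every closed disc of radius $R_0$ contains a zero of $w_t$.
\item[(b)] $|w_t-\psi|\le C$, and both $w_t-\psi$ and $g-\psi$ are $C$-Lipschitz.
\item[(c)] $\kappa_t\le C$. If $\ell\ge2$, then $\kappa=0$. If $\ell<2$, then $\kappa\ge\ell^2/4-1-\log(\ell^2/4)>0$.
\end{enumerate}
\end{lemma}

\begin{proof}
(a) Suppose that $w_t>0$ on $\overline{\DD(z,R_0)}$. Then this disc does not contain $z+V$, where $V$ is the Voronoi cell of $0$. As $V$ is convex and symmetric and contains $\DD(0,\ell_0/2)$, the intersection of $z+V$ with the disc contains a rhombus with diagonals $2R_0$ and $\ell_0$. Its area is $7>\pi/t$, a contradiction.

(b) Let $w_t(z_*)=0$. On $\DD(z_*,4R_0)$, let $U\ge0$ solve $-\Delta U=4t\mathbf 1_{\{w_t>0\}}$ with zero boundary values. The function $w_t+U$ is nonnegative and superharmonic. By the Riesz decomposition it equals $h+\sum_\lambda G_\lambda$. Here $h\ge0$ is harmonic, $\lambda$ runs over the at most $C$ lattice points in the disc, and $G_\lambda\ge0$ is the Green function of the disc with singularity $-\log|z-\lambda|^2$. Now $h(z_*)\le U(z_*)\le C$, so Harnack's inequality bounds the $C^1$-norm of $h$ on $\DD(z_*,2R_0)$ by $C$. The same bound holds there for $U$ and for $G_\lambda+\log|z-\lambda|^2$. By (a) these discs cover the plane, which proves the claims on $w_t$.

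By (\ref{eqn:green}), $|\nabla(g+\log|z|^2)|\le C/\ell$ on the fundamental domain $|{\rm Re}\,z|\le\ell/2$, $|{\rm Im}\,z|\le\ell\,{\rm Im}\,\tau/2$. This domain has distance at least $\ell/4$ from $\Lambda\setminus\{0\}$, and the claim on $g$ follows.

(c) Every path in (\ref{eqn:kappa}) meets the circle $|z|=\ell_0/2$, on which $w_t\le C$. Let $\omega(z)=|z|^2-1-\log|z|^2$ for $|z|<1$, and $\omega(z)=0$ otherwise. If $\ell\ge2$, then $\sum_\lambda\omega(\cdot-\lambda)$ satisfies (\ref{eqn:obstacle}). So $w$ vanishes on the unit circle, and $\kappa=0$. For any $\ell$, the function $w-\omega$ is superharmonic in the unit disc, so $w\ge\omega$ by the minimum principle. If $\ell<2$, it follows that $w\ge\omega(\ell/2)$ on the segment from $0$ to a shortest vector.
\end{proof}

By (b) and (c), the truncations $\min(w_t,1)$ and $\min(w_t,\kappa_t)$ are $C$-Lipschitz. The next two lemmas express the two sides of the minimax.

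\begin{lemma}\label{lem:cut}
There is a compactly supported Lipschitz function $0\le\chi\le1$, equal to $1$ near $0$, whose $\Lambda$-translates have disjoint supports, and which has the following properties: $w_t\ge\kappa_t$ on the support of $\chi$, $w_t\le\kappa_t+2/N$ on the support of $\nabla\chi$, and
\[ \int|\nabla\chi|^2dA\le4\pi N,\qquad\int|\nabla\chi|\,dA\le C\sqrt N .\]
\end{lemma}

\begin{proof}
Let $\Omega_0$ be the component of $\{w_t>\kappa_t\}$ containing $0$. By the definition of $\kappa_t$ it contains no other lattice point, so its translates are distinct components. Hence $\Omega_0$ projects homeomorphically onto a component of $\{w_t>\kappa_t\}$ in the torus. It follows that $\Omega_0$ has area at most $2\pi$, and that $\Omega_0\cap\{w_t\ge\kappa_t+1/N\}$ is compact. Put
\[ \chi=\mathbf 1_{\Omega_0}\cdot\min\big(1,(N(w_t-\kappa_t)-1)_+\big). \]
By (\ref{eqn:lap}), $\int|\nabla\chi|^2dA=N\int\nabla\chi\cdot\nabla w_t\,dA=N(4\pi-4t\int\chi\,dA)\le4\pi N$. The last estimate follows from the Cauchy--Schwarz inequality.
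\end{proof}

\begin{lemma}\label{lem:path}
Let $\ell<2$. Suppose that $u\in C^1(\CC)$ satisfies $u(0)=1$, $u=0$ on $\Lambda\setminus\{0\}$, and $|\nabla u|\le Ye^{-(N-1)w_t/2}$ off $\Lambda$, for some number $Y$. Then $Y\ge cN^{-1}e^{N\kappa_t/2}$.
\end{lemma}

\begin{proof}
Choose a path $\gamma$ from $0$ to $\Lambda\setminus\{0\}$ on which $w_t>\kappa_t-1/N$, and let $r=\ell_0/N$. There is a constant $C_1$, depending only on $\ell_0$, such that $w_t\ge\kappa_t-C_1/N$ on the $3r$-neighborhood of $\gamma+\Lambda$. If $\kappa_t\le C_1/N$, integration along a shortest vector gives $1\le2Y$, which suffices. So we may assume that this neighborhood lies in $\{w_t>0\}$.

Let $X$ be a maximal $\Lambda$-periodic $r$-separated subset of $\gamma+\Lambda$ containing $\Lambda$. Comparing areas, we see that $X$ consists of at most $CN^2$ classes modulo $\Lambda$. Following $\gamma$, we find a chain $0=x_0,x_1,\ldots,x_n\in\Lambda\setminus\{0\}$ in $X$ with steps of length at most $3r$. Take such a chain with $n$ minimal; its points are distinct.

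No class occurs three times in this chain. Indeed, suppose that $x_i\equiv x_j\equiv x_k$ with $i<j<k$. We may delete the part from $x_i$ to $x_j$, or the part from $x_i$ to $x_k$, and translate the rest. This gives two shorter chains that end at different lattice points, and one of these points is nonzero.

Hence the polygon through the chain has length at most $CN$, and $w_t\ge\kappa_t-C_1/N$ on it. Integrating $\nabla u$ along it, and using $\kappa_t\le C$, we get $1\le CNYe^{-N\kappa_t/2}$.
\end{proof}

\begin{rem}\label{rem:square}
Let $\Lambda$ be a square lattice. By (\ref{eqn:green}) with $\tau=i$, the function $g(x+iy)$ decreases in $x\in[0,\ell/2]$, and by symmetry also in $y\in[0,\ell/2]$. So $g$ vanishes at $\ell(1+i)/2$, and
\[ \kappa_\varrho=g(\ell/2)=2\log(\vartheta_3/\vartheta_2)=\tfrac12\log2, \]
where $\vartheta_2,\vartheta_3$ are Jacobi's theta constants at $\tau=i$. The function $g-w$ vanishes at the zeros of $g$, and its Laplacian $4(\varrho-\mathbf 1_{\{w>0\}})$ has norm $O(\sqrt{1-\varrho})$ in ${\rm L}^2(\CC/\Lambda)$. Hence $\kappa(\Lambda)=\frac12\log2+O(\sqrt{1-\varrho})$ as $\varrho\to1$.
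\end{rem}

\section{Multiple interpolation in Fock space}

We start with the lower estimate for $a$. The construction of interpolants by $\dbar$-methods with singular weights is standard \cite{BeOC,BHKM}; what matters here is the choice of weight and cutoff. We use H\"ormander's theorem in the following form (\cite[Lemma 4.4.1]{Ho}, with the usual regularization of the weight). If $\phi$ is subharmonic on $\CC$ with $\Delta\phi\ge4\eta>0$, and $f\in{\rm L}^2(e^{-\phi})$, then $\dbar v=f$ has a solution with $\int|v|^2e^{-\phi}dA\le\frac2\eta\int|f|^2e^{-\phi}dA$.

\begin{prop}\label{prop:lower}
$a\ge cN^{-2}(1-\varrho)e^{-N\kappa}$.
\end{prop}

\begin{proof}
Let $t=\max(\varrho,1/2)$ and $\phi=N|z|^2-(N-1)w-w_t$. By (\ref{eqn:lap}) and Lemma \ref{lem:w}(b),
\[ \Delta\phi\ge4(1-t)\ge2(1-\varrho),\qquad e^{-N|z|^2}\le e^{-\phi}\le Ce^{Nw-N|z|^2}. \]
Let $\chi$ be the cutoff that Lemma \ref{lem:cut} associates with $w=w_1$. For finitely supported $p\in\ell^2(\Lambda;\mathcal P)$, put $F_0=\sum_\lambda\chi(\cdot-\lambda)W_\lambda p_\lambda$. The summands have disjoint supports, so $\frac N\pi\int|F_0|^2e^{-N|z|^2}dA\le\|p\|^2$. By (\ref{eqn:point}),
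\[ \int|\dbar F_0|^2e^{-\phi}dA\le C\|p\|^2\int|\nabla\chi|^2e^{Nw}dA\le CNe^{N\kappa}\|p\|^2 .\]
Let $v$ be H\"ormander's solution of $\dbar v=\dbar F_0$. Near $\lambda\in\Lambda$, the function $v$ is holomorphic and $e^{-\phi}$ is comparable to $|z-\lambda|^{-2N}$, so $v$ vanishes to order $N$ at $\lambda$. Thus $F=F_0-v$ is entire, $JF=p$, and
\[ \|F\|^2\le CN^2(1-\varrho)^{-1}e^{N\kappa}\|p\|^2 .\]
Since $\|p\|^2=\langle F,J^*p\rangle\le\|F\|\,\|J^*p\|$, the claim follows from Lemma \ref{lem:dual}.
\end{proof}

For the opposite direction we need to know that functions with many zeros on $\Lambda$ are small where $w$ is large.

\begin{lemma}\label{lem:vanish}
Let $\xi\in\CC\setminus\Lambda$. Suppose that $G$ is entire, vanishes to order $N-1$ on $\Lambda$, and satisfies $|G(z)|\le(1+|z-\xi|)e^{N|z|^2/2}$ for all $z$. Then
\[ |G(\xi)|\le CN^2e^{N|\xi|^2/2}e^{-(N-1)w(\xi)/2}. \]
\end{lemma}

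\begin{proof}
We may assume that $G\not\equiv0$ and that $\xi$ lies in $\Omega=\{w>1/N\}$. Choose zeros $z_0,z_1$ of $w$ with $|z_0|\le R_0$ and $|z_1-\xi|\le R_0$. As $\min(w,1)$ is $C$-Lipschitz, $\Omega$ has distance at least $c/N$ from $z_1$ and from $z_0+\Lambda$. By Lemma \ref{lem:w}(b), the function $q(z)=g(z-z_0)-g(z)$ satisfies
\begin{equation}\label{eqn:q}
 |q(z)-\psi(z-z_0)+\psi(z)|\le C .
\end{equation}
Consider
\[ v=\log|G|^2-N|z|^2+Nw+q-\log|z-z_1|^2 .\]
In $\Omega$ we have $\Delta v=\Delta\log|G|^2-4\pi(N-1)m_\Lambda\ge0$, so $v$ is subharmonic there. It is also bounded above on $\Omega$. Outside small discs of a fixed radius around the lattice points this follows from the hypothesis and (\ref{eqn:q}), and inside them from the maximum principle.

On $\partial\Omega$ we have $Nw=1$, and hence $v\le4\log N+C$. Applying the maximum principle to $v-\eta\log|z-z_1|$ and letting $\eta\downarrow0$, we obtain $v(\xi)\le4\log N+C$. It remains to observe that $q(\xi)\ge-\psi(\xi)-C\ge-w(\xi)-C$.
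\end{proof}

\begin{prop}\label{prop:upper}
$a\le CN^8e^{-N\kappa}$.
\end{prop}

\begin{proof}
For $\ell\ge2$ this follows from $a\le1$. Let $\ell<2$. By Proposition \ref{prop:lower}, $a>0$, so $J$ has the right inverse $J^*(JJ^*)^{-1}$, of norm $a^{-1/2}$. Apply it to the sequence with entry $PF$ at $0$ and zeros elsewhere, and call the result $\mathcal TF$. Then $\mathcal T$ is a linear operator on $\mathcal F$ with $\|\mathcal T\|\le a^{-1/2}$. The function $\mathcal TF-F$ vanishes to order $N$ at $0$, and $\mathcal TF$ vanishes to order $N$ on $\Lambda\setminus\{0\}$.

Let $E_\xi(z)=e^{N\bar\xi(z-\xi)}$, and consider the Berezin symbol
\[ u(\xi)=(\mathcal TE_\xi)(\xi)=e^{-N|\xi|^2}\sum_{n=0}^d\overline{e_n(\xi)}\,(\mathcal Te_n)(\xi). \]
It is smooth, $u(0)=1$, and $u=0$ on $\Lambda\setminus\{0\}$. Differentiation gives $\dbar u(\xi)=G_1(\xi)$ and $\partial u(\xi)=G_2(\xi)$, with the entire functions
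\[ G_1=N\big(\mathcal T((z-\xi)E_\xi)-(z-\xi)\mathcal TE_\xi\big),\qquad G_2=(\mathcal TE_\xi)'-N\bar\xi\,\mathcal TE_\xi .\]
Both vanish to order $N-1$ on $\Lambda\setminus\{0\}$. They do so at $0$ as well, because both expressions are identically zero if $\mathcal T$ is replaced by the identity.

We have $\|E_\xi\|=\sqrt N\|(z-\xi)E_\xi\|=e^{-N|\xi|^2/2}$. Hence (\ref{eqn:point}) yields
\[ |G_j(z)|\le Na^{-1/2}e^{-N|\xi|^2/2}(1+|z-\xi|)e^{N|z|^2/2},\qquad j=1,2. \]
By Lemma \ref{lem:vanish}, $|\nabla u|\le CN^3a^{-1/2}e^{-(N-1)w/2}$. Now Lemma \ref{lem:path} gives $a^{-1/2}\ge cN^{-4}e^{N\kappa/2}$.
\end{proof}

\section{Proof of Theorem \ref{thm:main2}}

It remains to gain the factor $1-\varrho$ in Proposition \ref{prop:upper}. This is an issue only very close to the critical density. In the next two statements we assume
\begin{equation}\label{eqn:eps}
 \varepsilon:=N(1-\varrho)\le c_0N^{-6},
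\end{equation}
where $c_0\le10^{-5}$ will be chosen depending only on $\ell_0$. The other constants in their proofs do not depend on $c_0$. Under this assumption $\ell^2\le2\pi/(\sqrt3\varrho)<3.7$, so $\kappa_\varrho\ge\kappa\ge c$. The lemmas of Section \ref{sect:obst} apply to $w_\varrho=g$. Moreover, for $r\ge1$ the number of lattice points in $\DD(0,r)$ lies between $cr^2$ and $Cr^2$.

Since $\Delta(\varrho|z|^2-g)=4\pi m_\Lambda$, there is an entire function $\sigma$, with simple zeros exactly on $\Lambda$, such that
\begin{equation}\label{eqn:sigma}
 |\sigma(z)|^2=e^{\varrho|z|^2-g(z)},\qquad \sigma(z+\mu)=\eta_\mu\,\sigma(z)e^{\varrho\bar\mu z+\varrho|\mu|^2/2}\quad(\mu\in\Lambda,\ |\eta_\mu|=1).
\end{equation}
Up to a constant factor, this is the modified Weierstrass function used in \cite{GrLy}. We have $\sigma'-\varrho\bar z\sigma=-\sigma\,\partial g$, so Lemma \ref{lem:w}(b) gives
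\begin{equation}\label{eqn:sigma2}
 c\min(\delta,1)\le|\sigma|e^{-\varrho|z|^2/2}\le C\min(\delta,1),\qquad|\sigma'-\varrho\bar z\sigma|\le Ce^{\varrho|z|^2/2}.
\end{equation}

\begin{lemma}\label{lem:res}
The functional $\mathcal R(F)=\Res_{z=0}F\sigma^{-N}$ on $\mathcal F$ satisfies $\|\mathcal R\|\ge cN^{-5/2}e^{N\kappa_\varrho/2}$.
\end{lemma}

\begin{proof}
For $N=1$ we have $\|\mathcal R\|=1/|\sigma'(0)|\ge c$, which suffices. Let $N\ge2$, and put
\[ U(\xi,\eta)=\sigma(\xi)^Ne^{-N\varrho\eta\xi}\,\Res_{z=0}\frac{e^{N\varrho\eta z}}{\sigma(z)^N(\xi-z)} .\]
The residue is the principal part at $0$ of $e^{N\varrho\eta z}\sigma(z)^{-N}$, evaluated at $\xi$. It is a polynomial in $\eta$ and $1/\xi$. Hence $U$ is entire on $\CC^2$, $U-1$ vanishes to order $N$ at $\xi=0$, and $U$ vanishes to order $N$ at every $\xi\in\Lambda\setminus\{0\}$.

Let $u(\xi)=U(\xi,\bar\xi)$. Then $u(0)=1$ and $u=0$ on $\Lambda\setminus\{0\}$. The quotient $S=\partial u/\sigma^{N-1}$ is smooth on $\CC$, and by (\ref{eqn:sigma2}) it has Gaussian decay. Differentiating in $\eta$ cancels the denominator $\xi-z$, and we find
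\begin{align*}
 \dbar u(\xi)&=-N\varrho\,\sigma(\xi)^Ne^{-N\varrho|\xi|^2}\,\mathcal R(e^{N\varrho\bar\xi z}),\\
 \dbar S(\xi)&=-N^2\varrho\,\big(\sigma'(\xi)-\varrho\bar\xi\sigma(\xi)\big)e^{-N\varrho|\xi|^2}\,\mathcal R(e^{N\varrho\bar\xi z}).
\end{align*}
Here $\|e^{N\varrho\bar\xi z}\|=e^{N\varrho^2|\xi|^2/2}\le e^{N\varrho|\xi|^2/2}$. With $\beta=(N-1)\varrho$, it follows that
\[ |\dbar u|\le N\|\mathcal R\|e^{-Ng/2},\qquad|\dbar S(\xi)|\le CN^2\|\mathcal R\|e^{-\beta|\xi|^2/2}. \]
The Cauchy--Pompeiu formula, applied to $z\mapsto S(z)e^{\beta\bar\xi(z-\xi)}$ at the point $\xi$, gives
\[ |S(\xi)|\le CN^2\|\mathcal R\|e^{-\beta|\xi|^2/2}\int\frac{e^{-\beta|z-\xi|^2/2}}{|z-\xi|}\,dA(z)\le CN^{3/2}\|\mathcal R\|e^{-\beta|\xi|^2/2}. \]
Multiplying by $|\sigma|^{N-1}$ bounds $\partial u$. Altogether $|\nabla u|\le CN^{3/2}\|\mathcal R\|e^{-(N-1)g/2}$, and Lemma \ref{lem:path} with $t=\varrho$ completes the proof.
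\end{proof}

We now combine about $1/\varepsilon$ approximate translates of $\mathcal R$ into a functional of bounded norm.

\begin{prop}\label{prop:crit}
If $c_0$ is small enough, then (\ref{eqn:eps}) implies $a\le CN^6(1-\varrho)e^{-N\kappa}$.
\end{prop}

\begin{proof}
Let $z_0$ be a zero of $g$ with $|z_0|\le R_0$. We write $\zeta=z-z_0$ and define
\[ H(z)=\frac{\sigma((1-2\varepsilon)\zeta)}{\sigma(\zeta)},\qquad\mathcal R_\mu(F)=\Res_{z=\mu}\frac{FH}{\sigma^N}\quad(\mu\in\Lambda). \]
We have $\varrho(1-(1-2\varepsilon)^2)\ge3\varepsilon$. So, at any fixed positive distance from $\Lambda\cup(z_0+\Lambda)$,
\begin{equation}\label{eqn:decay}
 |FH\sigma^{-N}|=O\big(\|F\|\,e^{\varepsilon|z|^2/2-3\varepsilon|\zeta|^2/2}\big),
\end{equation}
with an implied constant that may depend on $N$. In particular, $\sum_\mu\|\mathcal R_\mu\|<\infty$. Since $\mathcal R_\mu(F)$ depends only on $PW_\mu^*F$, we can write $\mathcal R_\mu=\langle\cdot,W_\mu p_\mu\rangle$ with $p_\mu\in\mathcal P$. Thus Lemma \ref{lem:dual} gives
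\begin{equation}\label{eqn:test}
 a\sum_{\mu\in\Lambda}\|\mathcal R_\mu\|^2\le\Big\|\sum_{\mu\in\Lambda}\mathcal R_\mu\Big\|^2 .
\end{equation}

We first bound the right-hand side. By (\ref{eqn:decay}) and the residue theorem on large period parallelograms, the residues of $FH\sigma^{-N}$ sum to zero. Hence
\[ \sum_{\mu\in\Lambda}\mathcal R_\mu(F)=-\sum_{\nu\in\Lambda}\frac{\sigma((1-2\varepsilon)\nu)}{\sigma'(\nu)}\,\frac{F(z_0+\nu)}{\sigma(z_0+\nu)^N}. \]
As $\delta((1-2\varepsilon)\nu)\le2\varepsilon|\nu|$, (\ref{eqn:sigma2}) bounds the first quotient by $C\varepsilon|\nu|e^{-3\varepsilon|\nu|^2/2}$. As $g(z_0+\nu)=0$, the second quotient has modulus
\[ e^{\varepsilon|z_0+\nu|^2/2}|\langle F,W_{z_0+\nu}e_0\rangle|\le Ce^{\varepsilon|\nu|^2}|\langle W_{z_0}^*F,W_\nu e_0\rangle| .\]
By the Cauchy--Schwarz inequality and Lemma \ref{lem:dual},
\begin{equation}\label{eqn:sum}
 \Big\|\sum_{\mu\in\Lambda}\mathcal R_\mu\Big\|^2\le Cb\,\varepsilon^2\sum_{\nu\in\Lambda}|\nu|^2e^{-\varepsilon|\nu|^2}\le C .
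\end{equation}

Next we show that $\|\mathcal R_\mu\|\ge c\|\mathcal R\|$ for $|\mu|\le\varepsilon^{-1/2}$. Choose $p\in\mathcal P$ with $\|p\|=1$ and $\mathcal R(p)=\|\mathcal R\|$. By (\ref{eqn:sigma}),
\begin{equation}\label{eqn:shift}
 |\mathcal R_\mu(W_\mu p)|=e^{(1/2-2\varrho)\varepsilon|\mu|^2}\Big|\Res_{z=0}\frac{pH_\mu}{\sigma^N}\Big|,\qquad
 H_\mu(z)=\frac{\sigma(\zeta-2\varepsilon(\mu+\zeta))}{\sigma(\zeta)}\,e^{\varepsilon\bar\mu(z-2\varrho\zeta)} .
\end{equation}
Let $\chi$ be the cutoff of Lemma \ref{lem:cut} for $t=\varrho$, and let $z$ be in its support. Then $g(z)\ge\kappa_\varrho\ge c$, while $g$ vanishes on $z_0+\Lambda$. Hence $\delta(\zeta)\ge c$ and $|\sigma(\zeta)|\ge ce^{\varrho|\zeta|^2/2}$.

In the formula for $H_\mu(z)$, regard $\varepsilon$ for a moment as a complex variable, with $\sigma$, $\varrho$, $\mu$ and $z$ fixed. The resulting entire function equals $1$ at the origin. By (\ref{eqn:sigma2}) it is bounded by $Ce^{|z|^2/8}$ on the disc of radius $10^{-2}(1+|\mu|)^{-1}$. The actual value of $\varepsilon$ lies in this disc, since $\varepsilon(1+|\mu|)\le2\sqrt\varepsilon$. The Schwarz lemma therefore gives
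\[ |H_\mu(z)-1|\le C\sqrt\varepsilon\,e^{|z|^2/8}. \]
Furthermore, $\sum_{n<N}x^n/n!\le\min(e^x,2^Ne^{x/2})$ for $x\ge0$, and so
\[ |p(z)|^2e^{-N|z|^2}\le\min\big(1,2e^{-|z|^2/2}\big)^N\le2e^{-|z|^2/2}. \]
Since $|\sigma|^{-N}=e^{-N|z|^2/2+\varepsilon|z|^2/2+Ng/2}$, we get $|p(H_\mu-1)\sigma^{-N}|\le C\sqrt\varepsilon\,e^{N\kappa_\varrho/2}$ on the support of $\nabla\chi$. The only possible pole of this function on the support of $\chi$ is $0$. By Stokes' theorem,
\[ \Big|\Res_{z=0}\frac{pH_\mu}{\sigma^N}-\|\mathcal R\|\Big|=\frac1\pi\Big|\int\frac{p(H_\mu-1)}{\sigma^N}\,\dbar\chi\,dA\Big|\le C\sqrt{\varepsilon N}\,e^{N\kappa_\varrho/2}. \]
By Lemma \ref{lem:res} and (\ref{eqn:eps}), this is at most $C\sqrt{c_0}\,\|\mathcal R\|$. We fix $c_0$ so that it is at most $\|\mathcal R\|/2$. Then (\ref{eqn:shift}) shows that $\|\mathcal R_\mu\|\ge c\|\mathcal R\|$.

There are at least $c/\varepsilon$ lattice points with $|\mu|\le\varepsilon^{-1/2}$. So (\ref{eqn:test}), (\ref{eqn:sum}) and Lemma \ref{lem:res} yield
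\[ a\le C\varepsilon\|\mathcal R\|^{-2}\le CN^6(1-\varrho)e^{-N\kappa_\varrho}, \]
and $\kappa_\varrho\ge\kappa$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main2}]
The bounds for $b$ follow from Lemma \ref{lem:dual}, and the criterion for $\kappa>0$ from Lemma \ref{lem:w}(c). The lower bound for $a$ is Proposition \ref{prop:lower}. If $1-\varrho\le c_0N^{-7}$, the upper bound follows from Proposition \ref{prop:crit}. Otherwise $1\le c_0^{-1}N^7(1-\varrho)$, and it follows from Proposition \ref{prop:upper}.
\end{proof}

\section*{Concluding remarks}

By Lemma \ref{lem:dual}, $a^{-1/2}$ is the constant of interpolation with multiplicity $N$ on $\Lambda$, and in this language the closest earlier result is the interpolation theorem of \cite{BHKM}. It applies to arbitrary point sets and multiplicities. Read for lattices, it says that $\ell\ge2+CN^{-1/2}$ is sufficient, and a condition $\ell\ge2-C'N^{-1/2}$ is necessary, for $a$ to stay away from zero. The role of the packing threshold $\ell=2$ is thus due to \cite{BHKM}. Theorem \ref{thm:main2} and Remark \ref{rem:tight} add the exact exponential rates on its two sides, and Theorem \ref{thm:main1} gives explicit bounds for every $d$.

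The lower estimate in (\ref{eqn:main}) contains the sufficiency part of the theorem of Gr\"ochenig and Lyubarskii. For fixed $d$, the two estimates together show that $A$ is comparable to $1-\varrho$ as $\varrho\to1$. This extends the theorem of \cite{BGL} from the Gaussian and square lattices to all $d$ and all lattice shapes. Through the correspondence in \cite{Ab}, the same estimates hold for the lattice sampling constants of polyanalytic Fock spaces.

The numbers $A$ and $B$ are also frame bounds for every scalar window of norm one in ${\rm span}(h_0,\ldots,h_d)$, though in general not the optimal ones. A single Hermite function generates frames for many lattices with $\varrho\ge1$; see \cite{FaPe} for $h_1$ and \cite{FSZ} for large orders. The latter paper uses the scalar version of (\ref{eqn:schur}), together with bounds for Laguerre polynomials.

Three questions are left open. First, we do not expect the powers of $N$ in (\ref{eqn:main}) to be optimal. Second, our constants depend on $\ell_0$, so the theorem does not describe lattices that degenerate as $d$ grows. Third, the duality principle confines the method to lattices, and it says nothing about the irregular sampling sets discussed at the end of \cite{Fu}.

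\end{document}
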